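# Searching for dark matter and primordial black holes with antiprotons in an unknown heliosphere

Claude

*Autonomous unpublished manuscript*

## Abstract

Dark matter and evaporating primordial black holes can add to the cosmic antiproton flux below a few GeV, where solar modulation is strong. Wells, Moiseev, & Ormes proposed to avoid the resulting uncertainty by flying a detector out of the heliosphere. Current analyses rely instead on parametrized modulation models. We bound the uncertainty without either step. For an arbitrary three-dimensional, time-dependent diffusion and drift tensor, we find all energy-loss distributions compatible with the modulation of one calibrating species. The secondary antiproton flux then lies between a leaky-box value and the force-field value, and both limits are sharp. We extend the bounds to signal spectra, shock reacceleration and calibration with electrons. In a solar-minimum example the allowed band is ±14% at 0.2 GeV and ±4% at 1.8 GeV. A signal of the size targeted by the interstellar proposal is separated from this background at 1 AU in every admissible heliosphere.

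## 1. Introduction

The gravitational evidence for dark matter does not tell us what it is made of. Weakly interacting particles remain candidates, and primordial black holes (PBHs) may also contribute. Recoil experiments and neutrino searches toward the Sun need dark matter to scatter on ordinary matter. Photons, positrons and antiprotons need only annihilation, decay or evaporation in the halo.

Antiprotons are attractive because kinematics suppresses their secondary production at low energy, although rescattering partly refills that region (Bergström, Edsjö, & Ullio 1999). Unfortunately the solar wind reshapes the same part of the spectrum (Labrador & Mewaldt 1997; Bieber et al. 1999). Wells, Moiseev, & Ormes (1998, hereafter WMO) therefore designed an instrument for an interstellar probe. They found that a PBH flux of about $10^{-6}\,{\rm cm^{-2}\,s^{-1}\,sr^{-1}}$ between 50 and 200 MeV could be detected in roughly a year outside the heliosphere.

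No such instrument has flown. Voyager has measured interstellar protons (Cummings et al. 2016), but antiproton searches still depend on a modulation model. The PBH limits from BESS-Polar II and AMS-02 data (Abe et al. 2012; De Romeri et al. 2025) use the force-field approximation of Gleeson & Axford (1968). More elaborate treatments fit an extended potential (Cholis, Hooper, & Linden 2016) or a chosen diffusion tensor (Aslam et al. 2023; Tomassetti et al. 2025).

The error of these methods is estimated by comparing models. John, Cuoco, & Di Mauro (2026) find systematic differences of 10–15% in this way, using data above 2 GV. Such a comparison does not constrain the models left out of it. To our knowledge, no sharp bound valid for all diffusion tensors has been given.

We derive such bounds in the next section. We then discuss how their inputs can be measured and apply them to the WMO signal. The last section identifies what still requires an interstellar detector.

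## 2. Antiproton probes in an unknown heliosphere

Let $K$, $p$, $\beta$ and $m$ be the kinetic energy, momentum, speed and mass of an antiproton. We work with phase-space densities $\Phi/p^2$, where $\Phi$ is the flux. They obey the equation of Parker (1965),

$$
{\cal L}f\equiv-Df+\nabla\cdot(\kappa\nabla f)+\frac{p\beta}{3}(\nabla\cdot{\bf V})\,\partial_Kf=0,
\qquad D=\partial_t+{\bf V}\cdot\nabla . \tag{1}
$$

Here ${\bf V}({\bf x},t)$ is the wind velocity and $\kappa({\bf x},K,t)$ is the diffusion tensor, whose antisymmetric part describes drifts. A steady interstellar spectrum is imposed at the heliopause. Absorption by the Sun is neglected.

Equation (1) is solved by tracing random trajectories backward from the detector (Yamada, Yanagita, & Yoshida 1998; Zhang 1999). We assume the usual regularity: the trajectories are continuous, have the strong Markov property, and reach the heliopause with probability one. If $g(K)$ is the interstellar antiproton density, the density observed at energy $K_0$ is

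$$
g_\oplus=\langle g(K_e)\rangle , \tag{2}
$$

where $K_e$ is the energy at entry. We call the distribution of $K_e$ the kernel.

The kernel is constrained by a *calibrator*, meaning a solution $f$ of Eq. (1) with a known interstellar density $u(K)$. We take $u$ smooth, with $u'<0$ and $u(\infty)=0$. The main example is the proton density in the same heliosphere with its magnetic field reversed; Section 3 discusses the charge sign. Write $U=u(K_e)$ and $u_0=u(K_0)$, and let $f_\oplus<u_0$ be the calibrator density at the detector.

We make two assumptions.

* **(A)** The wind does not compress: $\nabla\cdot{\bf V}\ge0$.
* **(B)** For $K\ge K_0$, we have $f({\bf x},K,t)\ge\ell(K)$ at the places and times the trajectories visit. The lower envelope $\ell$ is smooth, with $\ell'<0$, $\ell<u$, and $\ell/u$ bounded away from zero.

Assumption (A) excludes energy gains, as do the numerical models of Bisschoff, Potgieter, & Aslam (2019) and Tomassetti et al. (2025). We relax it below. Assumption (B) says how deep the modulation can be. If the Earth is at the deepest point, $\ell$ is the calibrator spectrum at the Earth. Nothing else is assumed about $\kappa$ or the geometry.

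**Result 1.** *Under (A) and (B) the kernel satisfies*

$$
K_e\ge K_0,\qquad \langle U\rangle=f_\oplus,\qquad
M(K)\equiv\langle U\mid K_e\ge K\rangle\ge\ell(K). \tag{3}
$$

*Conversely, every distribution satisfying Eq. (3) is a limit of kernels of heliospheres that obey (A) and (B) and give the same $f_\oplus$.*

The first two relations follow from (A) and Eq. (2). For the third, note that energy never decreases along a backward trajectory. The trajectories with $K_e\ge K$ are therefore exactly those that reach energy $K$. Stop each one when it first does so. By the strong Markov property, the average of $U$ over its continuations is the value of $f$ at the stopping point. This is at least $\ell(K)$.

Before proving the converse, define

$$
S(K)=\Pr(K_e\ge K),\qquad P(K)=\langle\,(u(K)-U)_+\rangle ,
$$

where $x_+=\max(x,0)$. Then $P=S\,(u-M)$, and $P'=u'S$ almost everywhere. As long as $P>0$, these relations integrate to

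$$
P(K)=(u_0-f_\oplus)\exp\int_{K_0}^{K}\frac{u'}{u-M}\,dK' . \tag{4}
$$

Thus $M$ determines the kernel.

Now consider a steady spherical heliosphere with two zones. The detector is in a cavity $r<r_1$ with $V=V_1r/r_1$ and $\kappa\to\infty$, so the density $F(K)$ there is uniform. The cavity is surrounded by a shell $r_1<r<r_2$ with $V=V_1r_1^2/r^2$ and scalar $\kappa(K)$.

In the shell $\nabla\cdot{\bf V}=0$, and the solution is $a+be^{\xi(r)}$ with $\xi(r)=\int_{r_1}^r V\,dr/\kappa$. Matching it to $F$ and to the interstellar density $F_{\rm IS}$ gives $b=(F_{\rm IS}-F)/(e^{\xi(r_2)}-1)$. Integrating Eq. (1) over the cavity gives $b+p\beta F'/3=0$. Hence

$$
F'=-h\,(F_{\rm IS}-F),\qquad h(K)=\frac{3}{p\beta\,(e^{\xi(r_2)}-1)} . \tag{5}
$$

This is a leaky box with $S=\exp(-\int_{K_0}^K h\,dK')$. Any positive $h$ can be obtained by choosing $\kappa(K)$.

Take a smooth $M$ with $M'<0$, $\ell\le M<u$ and $M(K_0)=f_\oplus$, and set $h=-M'/(u-M)$. The integral of $h$ diverges, because $M\to0$ and $M/u$ is bounded below. So $F=M$ is the unique bounded solution of Eq. (5) for $F_{\rm IS}=u$, and the kernel has conditional mean $M$. The shell density lies between $M$ and $u$, so (B) holds.

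For a general kernel obeying Eq. (3), put $M=u$ beyond its support. Then $M$ is nonincreasing and is a limit, almost everywhere, of the smooth functions just considered. On compact intervals where $P>0$, the difference $u-M\ge P$ stays away from zero, so Eq. (4) converges. Convergence elsewhere follows because $P$ is continuous, nonnegative and nonincreasing. Since $P$ is a convex function of $u$ with slope $S$, the kernels converge too. This proves Result 1.

Jensen's inequality, and Eq. (4) with $M\ge\ell$, now give

$$
P_F\le P\le P_B,\qquad P_F=(u-f_\oplus)_+,\qquad
P_B=(u_0-f_\oplus)\exp\int_{K_0}^{K}\frac{u'}{u-\ell}\,dK' . \tag{6}
$$

The function $P_F$ belongs to the force-field kernel, concentrated at the energy $K_F$ for which $u(K_F)=f_\oplus$. The function $P_B$ belongs to the leaky-box kernel

$$
S_B(K)=\frac{u_0-f_\oplus}{u_0-\ell(K_0)}\,
\exp\int_{K_0}^{K}\frac{\ell'}{u-\ell}\,dK'\qquad(K>K_0), \tag{7}
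$$

with any remaining weight at $K_0$. Both kernels satisfy Eq. (3).

The probabilistic tools here are classical. The conditional mean $M$ is, up to reflection, the barycentre function of Azéma & Yor (1979). The step to Eq. (6) is the standard passage from mean-residual-life order to convex order (Shaked & Shanthikumar 2007). Our contribution is to show that this order describes solar modulation exactly, and to derive the flux bounds that follow.

To obtain those bounds, introduce the differential antiproton-to-calibrator ratio $s(K)=g'/u'$, and assume $\int^\infty u|s'|\,dK<\infty$. Equation (2) reads $g_\oplus=g(K_0)+\int g'S\,dK$, and $g'S=sP'$. Integration by parts gives

$$
g_\oplus=g(K_0)-s(K_0)P(K_0)-\int_{K_0}^\infty P\,s'\,dK . \tag{8}
$$

Since $P(K_0)=u_0-f_\oplus$, only the last term depends on the unknown heliosphere. Equations (6) and (8), together with Result 1, prove our main statement.

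**Result 2.** *If $s'\ge0$ above $K_0$, every heliosphere obeying (A) and (B) gives*

$$
\boxed{\;g_B\equiv g(K_0)+\int_{K_0}^\infty g'\,S_B\,dK\;\le\;g_\oplus\;\le\;g(K_F)\;} \tag{9}
$$

*Neither limit can be improved for the given $u$, $\ell$ and $f_\oplus$. For an arbitrary spectrum,*

$$
-\int_{K_0}^\infty(P_B-P_F)\,(s')_+\,dK\;\le\;g_\oplus-g(K_F)\;\le\;\int_{K_0}^\infty(P_B-P_F)\,(-s')_+\,dK . \tag{10}
$$

The condition $s'\ge0$ says that $g$ is a concave function of $u$. It is natural for secondaries, whose density flattens at low energy while the proton density keeps rising. It can be checked for any Galactic model, and Eq. (10) covers departures from it.

When the Earth's calibrator spectrum equals $\ell$, requiring a model to reproduce that entire spectrum does not narrow Eq. (9). The box with $M=\ell$ reproduces it and attains the floor. For the ceiling, use an outer box with $M>\ell$ approaching $\min(f_\oplus+\eta,u)$ from below. Put the detector in a second box inside it, small enough not to disturb it, with $h=-\ell'/(M-\ell)$. The detector then sees exactly $\ell$. The probability of remaining in the inner box up to $K>K_0$ is at most $\eta/[\eta+f_\oplus-\ell(K)]$. The kernel therefore tends to the force-field kernel as $\eta\to0$.

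Equation (10) also gives a closed-form error bound for the force-field approximation. Suppose the transmission $\theta=f_\oplus/u_0$ is the lowest found anywhere at $K\ge K_0$, so that we may take $\ell=\theta u$. Then $P_B=(1-\theta)u_0(u/u_0)^{1/(1-\theta)}$. Integrating $P_B-P_F$ against $du/u$ yields

$$
|g_\oplus-g(K_F)|\le f_\oplus\left(\ln\frac1\theta-1+\theta\right)\sup_{K\ge K_0}\left|\frac{ds}{d\ln u}\right| . \tag{11}
$$

The box gives equality when $ds/d\ln u$ is constant. For $\theta=0.8$, typical near 10 GeV, the factor in parentheses is 0.023.

A dark matter or PBH spectrum eventually falls faster than the proton spectrum, so its $s$ turns over. The sharp floor can still be found when there is a single turnover.

**Result 3.** *Let $f_\oplus=\ell(K_0)$, and let $s$ increase up to $K_*>K_0$ and decrease afterward. The greatest lower bound on $g_\oplus$ is*

$$
\min_{K_0\le k\le K_*}\left\{g(K_0)+\int_{K_0}^{k}g'S_B\,dK+S_B(k)\,[g(k_F)-g(k)]\right\},
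\qquad u(k_F)=\ell(k). \tag{12}
$$

To see this, regard $P$ and $P_B$ as convex functions of $u$. The tangent to $P_B$ at $u(k)$ is $T_k=S_B(k)\,[u-\ell(k)]$. As $k$ runs from $K_0$ to $K_*$, its value at $K_*$ runs from $u(K_*)-f_\oplus$ to $P_B(K_*)$. By Eq. (6), some $k$ gives $T_k(K_*)=P(K_*)$.

The convex function $P-T_k$ is nonpositive at $k$ and zero at $K_*$. It is therefore nonpositive between them and nonnegative for $K>K_*$. If $k=K_*$ the latter conclusion still holds, because $P$ touches $P_B$ from below and shares its tangent.

Define $P_k=P_B$ for $K\le k$ and $P_k=(T_k)_+$ for $K>k$. We have shown that $(P_k-P)s'\ge0$ everywhere, so by Eq. (8) $P_k$ gives no more flux than $P$. Its kernel follows the box up to $k$ and puts the remaining weight at $k_F$. That kernel obeys Eq. (3) and gives the expression in braces, which proves Result 3.

The termination shock compresses the wind and so violates (A). Its effect can be bounded as follows.

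**Result 4.** *Drop (A), and let $s'\ge0$ at all energies. The ceiling in Eq. (9) is unchanged. Suppose also that $g$ decreases to zero, and that everywhere, for each $K\ge K_0$, at most a fraction $\epsilon$ of the calibrator density entered below $K-\delta$, with $0\le\delta<K_0$. Then*

$$
g_\oplus\ge(1-\epsilon)\,\tilde g_B . \tag{13}
$$

*A tilde denotes the box that starts at $K_1=K_0-\delta$, with envelope $\tilde\ell(K)=\ell(K+\delta)$ and unit prefactor in Eq. (7).*

The ceiling is Jensen's inequality, which needs only $\langle U\rangle=f_\oplus$.

For the floor, fix $K\ge K_1$ and stop trajectories when they first reach $K+\delta$. For each stopped trajectory, the continuation average of $U\,{\bf 1}_{K_e\ge K}$ is at least $(1-\epsilon)\tilde\ell(K)$. Each unstopped trajectory has $U>u(K+\delta)>\tilde\ell(K)$. Together these give $M\ge(1-\epsilon)\tilde\ell$. With $W=u-(1-\epsilon)\tilde\ell$, we obtain $P\le SW$, and hence $P'\le u'P/W$.

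The function $Q=(1-\epsilon)\tilde P_B+\epsilon u$ satisfies the opposite differential inequality, because

$$
Q-WQ'/u'=\epsilon(1-\epsilon)\,\tilde\ell\,(1-\tilde S_B)\ge0 .
$$

Also $Q(K_1)=W(K_1)\ge P(K_1)$, so $P\le Q$ above $K_1$.

Finally, $g_\oplus\ge\langle g(\max(K_e,K_1))\rangle$, and this average is given by Eq. (8) with $K_1$ in place of $K_0$. Since $s\ge0$ and $s'\ge0$, replacing $P$ by $Q$ can only lower it. The replacement gives $(1-\epsilon)\tilde g_B+\epsilon g(\infty)$, which is Eq. (13).

## 3. Experimental discussion

An experiment needs only one-sided information about the calibrator. For decreasing $g$, both limits in Eq. (9) increase with $f_\oplus$. An upper bound on $f_\oplus$ therefore supplies the ceiling, and $\ell$ alone supplies a floor.

When drifts are negligible, ordinary protons are the calibrator. Otherwise one can use the range of proton spectra seen at comparable activity and opposite polarity. This assumes that the range covers the field-reversed heliosphere.

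Electrons allow calibration at the same epoch. Suppose both species have $\kappa=\beta\hat\kappa({\bf x},R,t)$ with the same $\hat\kappa$, where $R$ is rigidity. Let the relativistic electron density $n({\bf x},R,t)$ decrease with $R$. Assume (A), and assume $Dn\ge0$, so that the intensity rises along a parcel of outflowing wind. The electron transport equation then gives $\nabla\cdot(\hat\kappa\nabla n)\ge0$, and substitution in Eq. (1) yields

$$
{\cal L}\,n({\bf x},p,t)=(\beta-1)\,\nabla\cdot(\hat\kappa\nabla n)\le0 . \tag{14}
$$

Thus $n$ is a supersolution. It bounds from above the calibrator with the same boundary values. The measured electron flux therefore gives a ceiling on antiprotons for any drift pattern and any rigidity dependence.

If $\hat\kappa\propto R$, electrons also give a floor. For constant $c$, the same substitution yields

$$
{\cal L}\,n({\bf x},K+c,t)=\left(\frac{p\beta}{K+c}-1\right)Dn . \tag{15}
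$$

Since $p\beta=K+mK/(K+m)$, the choice $c=mK_0/(K_0+m)$ makes this a subsolution above $K_0$. A lower envelope for electrons then provides $\ell$. In all these methods the interstellar calibrator spectrum is an input, and its uncertainty must be propagated separately.

To show the size of the bounds, we put $z=K+0.36$, with energies in GeV and fluxes in ${\rm m^{-2}\,s^{-1}\,sr^{-1}\,GeV^{-1}}$. We assume (A) and take

$$
u=\frac{4100}{z^4},\qquad g=\frac{0.08}{z^3+7.5},\qquad \ell(K)=u(K+\phi). \tag{16}
$$

This $u$ follows the proton spectrum of Bisschoff et al. (2019) to about 8% between 0.2 and 2 GeV. The illustrative background $g$ is chosen to resemble the BESS-Polar II data after a shift of 0.45 GeV. The parameter $\phi$ describes only the calibrator spectrum and implies no transport model. Result 2 applies because $s\propto z^7/(z^3+7.5)^2$ is increasing.

With $w=1+2z/\phi$, Eq. (7) integrates to

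$$
S_B\propto\frac{(w+1)^4}{\sqrt{w(w^2+1)}}\,\exp\left(-\frac w2-\arctan w\right). \tag{17}
$$

For $\phi=0.45$ and $K=0.2,0.6,\ldots,3.4$, its normalized values are 1, 0.785, 0.545, 0.347, 0.207, 0.118, 0.065, 0.034 and 0.018. Evaluating Eq. (9) by hand, with Simpson's rule on this grid and an exponential tail, gives Table 1.

**Table 1.** Allowed secondary flux at the Earth, in $10^{-3}\,{\rm m^{-2}\,s^{-1}\,sr^{-1}\,GeV^{-1}}$.

| $K_0$ (GeV) | Elementary bounds | Eq. (9), known calibrator | Eq. (9), uncertain calibrator |
|---|---|---|---|
| 0.2 | 0.41–4.3 | 2.9–3.9 | 2.5–4.0 |
| 1.0 | 7.3–23 | 14.7–17.1 | 12.9–18.4 |
| 1.8 | 14–30 | 19.5–20.9 | 17.6–22.7 |

The known calibrator has $\phi=0.45$ and $f_\oplus=\ell(K_0)$. The elementary bounds for that case are $g(K_0)f_\oplus/u_0\le g_\oplus\le g(K_0)$, which use only the monotonicity of $g$ and $g/u$. At 0.2 GeV they leave a factor of ten, which Eq. (9) reduces to 1.33.

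The last column assumes only $\ell=u(K+0.55)$ and $f_\oplus\le u(K_0+0.35)$. This illustrative margin allows for charge-sign effects and for regions more deeply modulated than the Earth.

We now return to the WMO signal. Its detailed shape is not needed. Suppose its density $g_s$ is no softer than the proton spectrum between 0.05 and 1.5 GeV, meaning that $g_s/u$ does not decrease there. The Bisschoff et al. proton flux between 50 and 200 MeV is $0.31\,{\rm cm^{-2}\,s^{-1}\,sr^{-1}}$. The WMO flux therefore implies $g_s/u\ge\rho=3\times10^{-6}$ between 0.2 and 1.5 GeV. At $K_0=0.2$ GeV, every admissible kernel gives

$$
\langle g_s(K_e)\rangle\ge\rho\,\langle U\,{\bf 1}_{K_e\le1.5}\rangle\ge\rho\,[f_\oplus-u(1.5)] . \tag{18}
$$

In the units of Table 1, this is at least 4.5 for the known calibrator and 2.9 for the uncertain one. The *smallest* possible signal plus background exceeds the *largest* possible background by about 90% and 36%, respectively. The two ranges remain disjoint down to about 0.22 and 0.51 of the WMO flux.

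For a fractional excess $x$ over $N$ expected events, the median significance $Z$ is approximately given by $Z^2=2N[(1+x)\ln(1+x)-x]$ (Cowan et al. 2011). Reaching $Z=5$ requires about 40 and 215 background events in the two cases. BESS-Polar II had an effective acceptance of $0.09\,{\rm m^2\,sr}$ in its 0.17–0.23 GeV bin, including efficiency and atmospheric survival (Abe et al. 2012). That bin alone would need about 20 and 110 live days. GAPS is designed to collect about 500 antiprotons per flight at slightly lower energies (Rogers et al. 2023).

Like the WMO estimate, these exposures leave out instrumental and Galactic-background errors. Because Eq. (16) was chosen to resemble data, the example measures separating power and is not a new PBH limit.

## 4. Conclusion

WMO obtained independence from heliospheric models by moving the detector to interstellar space. That is the limit $f_\oplus\to u_0$ of Eq. (9), where the two bounds meet. We have shown what can be guaranteed at any depth inside the heliosphere. For concave spectra the force-field value is a sharp ceiling and the leaky box is a sharp floor. These limits hold for every diffusion tensor consistent with the calibrator, and in our example they isolate a signal of the WMO size at 1 AU.

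The floor requires a lower envelope for the calibrator and, if the shock matters, a bound on energy gains. The ceiling, which is what a discovery claim needs, requires neither.

An interstellar detector would keep two advantages. It would see a larger contrast between a soft signal and the Galactic background. It would also reach sources whose antiprotons all lie below $K_F$. The force-field kernel is always admissible, so the calibrator information used here cannot guarantee that such a source is visible at the Earth.
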